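# Artificial-noise beamforming against many eavesdroppers: one SDP and a sharp one-bit gap to secrecy capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ma showed that the best secrecy rate $R^\star$ of Gaussian signalling with artificial noise, on a MISO channel with several multi-antenna eavesdroppers, can be found by a line search over semidefinite programs (SDPs). We show that a single SDP solves the whole problem, including its worst-case robust version. We then compare $R^\star$ with the secrecy capacity $C$ over all codes. We prove $2^{R^\star}\le 2^C\le 2^{R^\star}+1$, and show that channels approach every pair of values in this range. We also answer Li and Ma's question of how close optimal artificial noise is to the null space of the legitimate channel, with sharp constants.

## 1. Setting and results

### 1.1 Model

Logarithms are to base 2. Alice sends $X\in\mathbb C^N$. Bob and the non-colluding eavesdroppers (Eves) observe
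$$Y=h^HX+\nu,\qquad Z_G=G^HX+\nu_G\quad(G\in\mathcal G).$$
The noises are independent standard circular Gaussians, and $\mathcal G$ is a nonempty compact set of $N\times M$ matrices. Eves with fewer antennas are padded with zero columns. Li and Ma [1] treat finite $\mathcal G$ (perfect channel knowledge) and finite unions of Frobenius balls (worst-case robust design).

The admissible covariances are
$$\mathcal S=\{S\succeq0:\ \operatorname{Tr}(\Phi_lS)\le\rho_l,\ 0\le l\le L\},$$
where $\Phi_l\succeq0$, $\rho_l\ge0$, $\Phi_0=I$ and $\rho_0=P>0$.

A *design* is a signal covariance $W\succeq0$ and an artificial-noise covariance $\Sigma\succeq0$ with $W+\Sigma\in\mathcal S$. Its rate is
$$R(W,\Sigma)=\log\Big(1+\frac{h^HWh}{1+h^H\Sigma h}\Big)-\max_{G\in\mathcal G}\log\det\big(I+(I+G^H\Sigma G)^{-1}G^HWG\big).$$
We study three quantities:

- $R^\star$ is the maximum rate of a design.
- $R_0$ is the maximum rate of a *null-space design*, meaning one with $h^H\Sigma h=0$.
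- $C$ is the secrecy capacity. It is the supremum of the rates of code sequences with a uniform message $J$, a stochastic encoder satisfying $\frac1n\sum_i\mathbb E X_iX_i^H\in\mathcal S$, vanishing error probability, and $\sup_G I(J;Z_G^n)\to0$.

The two maxima exist by compactness, and $0\le R_0\le R^\star$.

### 1.2 Previous results

**Optimization.** Theorems 1 and 2 of [1] state that some optimal $W$ has rank at most one, and that $2^{R^\star}=\max_{0<\alpha\le1}\varphi(\alpha)$, where
$$\varphi(\alpha)=\max_{\text{designs}}\Big\{\alpha\Big(1+\frac{h^HWh}{1+h^H\Sigma h}\Big):\ \alpha G^HWG\preceq(1-\alpha)(I+G^H\Sigma G)\ \ \forall G\in\mathcal G\Big\}.$$
Each value of $\varphi$ costs one SDP. The outer maximization is done by sampling or golden-section search, without a proof of unimodality. A further SDP may be needed to obtain rank one.

Later extensions [3, 4] keep this search. Concavity or unimodality of analogous outer functions has been reported for other jamming models [5, 6], where it serves to speed up the search. A single SDP was known for the problem without artificial noise [2].

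**Capacity.** For one Eve and a sum-power constraint, Khisti and Wornell [7] determined $C$ and showed that beamforming attains it. For several Eves, Liang, Kramer, Poor and Shamai [8] gave the achievable rate on which $R(W,\Sigma)$ is based. Capacity is known for degraded channels [8], for a class of parallel channels [9], and for uncertainty sets with a saddle point, such as those with a dominant Eve [10]. Khisti [11] studied secure degrees of freedom. I know of no earlier channel-independent bound on $C-R^\star$ for general $\mathcal G$.

**Null-space noise.** Li and Ma observed numerically that $R_0$ is close to $R^\star$. They asked how close the optimal $\Sigma$ comes to satisfying $h^H\Sigma h=0$ [1, Section VI].

### 1.3 New results

Consider the following program in $\alpha,\xi\in\mathbb R$, $v\in\mathbb C^N$ and Hermitian matrices $Q,\Gamma$:
$$
\begin{aligned}
\text{maximize}\quad&\alpha+2\operatorname{Re}(h^Hv)-\xi-h^H\Gamma h\\
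\text{subject to}\quad&\Gamma\succeq0,\qquad
\begin{bmatrix}\alpha&v^H\\ v&Q\end{bmatrix}\succeq0,\qquad
\operatorname{Tr}\big(\Phi_l(Q+\Gamma)\big)\le\rho_l\xi\quad(0\le l\le L),\\
&\begin{bmatrix}1-\alpha&v^HG\\ G^Hv&\xi I+G^H\Gamma G\end{bmatrix}\succeq0\quad(G\in\mathcal G).
\end{aligned}\tag{P}
$$

**Theorem 1 (one SDP).**

(a) With $\alpha\in(0,1]$ fixed, the value of (P) is $\varphi(\alpha)$. Hence $\varphi$ is concave.

(b) With $\alpha$ free, (P) attains its maximum, which equals $2^{R^\star}$. Every feasible point with objective value $\gamma>1$ has $\alpha\xi>0$, and
$$W=\frac{vv^H}{\alpha\xi},\qquad\Sigma=\frac\Gamma\xi$$
is then a design of rate at least $\log\gamma$. If the maximum is 1, the zero design is optimal.

(c) Let $\varepsilon>0$ and $\hat G=[\bar G\ \ I_N]$. The last constraint of (P) holds for all $G$ with $\|G-\bar G\|_F\le\varepsilon$ if and only if, for some $\lambda\ge0$,
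$$\begin{bmatrix}1-\alpha&v^H\hat G\\ \hat G^Hv&\hat G^H\Gamma\hat G+\operatorname{diag}\big((\xi-\lambda\varepsilon^2)I,\ \lambda I_N\big)\end{bmatrix}\succeq0.$$

Thus both the perfect-knowledge problem and the robust problem of [1] are single SDPs. Neither needs a search or a rank-reduction step.

The next theorem compares beamforming with all codes, rather than only with Gaussian designs.

**Theorem 2 (sharp gap to capacity).**

(a) For every channel,
$$R_0\le R^\star\le C\le\log(1+2^{R_0}).$$
In particular, $C-R^\star\le\log(1+2^{-R^\star})\le1$.

(b) The closure of the set of pairs $(2^{R^\star},2^C)$ over all channels is exactly
$$\{(x,y):\ 1\le x\le y\le x+1\}.$$
Finite sets of Eves and a sum-power constraint suffice. With two transmit antennas and two single-antenna Eves, one can have $R^\star\to0$ and $C\to1$.

The bound does not depend on the power, the numbers of antennas or the number of Eves. For example, $R_0\ge4$ implies $C-R_0<0.09$ bits.

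**Theorem 3 (the null-space question).**

(a) If $R^\star>0$, every optimal design satisfies
$$h^H\Sigma h<\frac1{2^{R^\star}-1}.$$

(b) For every $\gamma>1$ there is a sequence of channels with two transmit antennas, two single-antenna Eves and a sum-power constraint such that, for any choice of optimal designs,
$$2^{R^\star}\to\gamma,\qquad h^H\Sigma h\to\frac1{\gamma-1},\qquad\limsup2^{R_0}\le\gamma-\frac{\gamma-1}{\gamma+1}.$$

So (a) is sharp at every positive rate. Moreover, the constant 1 in the inequality $2^{R^\star}\le2^{R_0}+1$ from Theorem 2 cannot be lowered.

We do not determine $C$ exactly for each individual channel. As in the theorems of [1], Bob's channel is assumed known.

## 2. Beam designs

For $A\succeq0$, put $u_A=Ah/\sqrt{h^HAh}$, with $u_A=0$ if $h^HAh=0$. By Cauchy–Schwarz,
$$u_Au_A^H\preceq A,\qquad h^Hu_A=\sqrt{h^HAh}.\tag{1}$$
This rank-one extraction is standard; see, for example, [12].

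Replacing $W$ by $u_Wu_W^H$, with $\Sigma$ unchanged, preserves Bob's term. It also preserves all constraints, including those defining $\varphi$, and increases no Eve's term. So it suffices to consider *beam designs* $(w,\Sigma)$, in which $W=ww^H$ and $h^Hw\ge0$. For these, write
$$p=|h^Hw|^2,\qquad q=h^H\Sigma h,\qquad b=\frac p{1+q},$$
$$t_G=w^HG(I+G^H\Sigma G)^{-1}G^Hw,\qquad t=\max_Gt_G.$$
Then
$$2^{R}=\frac{1+b}{1+t},\qquad\varphi(\alpha)=\max_{\text{beam designs}}\{\alpha(1+b):\ \alpha(1+t)\le1\}.\tag{2}$$
In particular, $\max\varphi=2^{R^\star}$, as in [1].

We need two further facts. With $S=ww^H+\Sigma$, the Sherman–Morrison formula gives
$$w^HG(I+G^HSG)^{-1}G^Hw=\frac{t_G}{1+t_G}.\tag{3}$$
For any $G\in\mathcal G$ and any vector $g=Gc$, Cauchy–Schwarz gives
$$|g^Hw|^2\le t\,\big(\|c\|^2+g^H\Sigma g\big).\tag{4}$$

## 3. Proof of Theorem 1

The Charnes–Cooper transformation in [1] fixes the scale $\xi$ by a normalization. We leave it free and let it also serve as the auxiliary variable of the quadratic transform for ratios [13]. Absorbing $\sqrt\alpha$ into the beam then removes all products of variables.

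The constraints of (P) imply $0\le\alpha\le1$ and $\xi\ge0$. If $\alpha=0$, then $v=0$. If $\xi=0$, the sum-power constraint gives $Q=0$, and again $v=0$. In both cases the objective is at most $\alpha$.

**From (P) to a design.** Suppose $\alpha\xi>0$. Put $w=v/\sqrt{\alpha\xi}$ and $\Sigma=\Gamma/\xi$. A Schur complement gives $Q\succeq vv^H/\alpha=\xi ww^H$. Hence $ww^H+\Sigma\preceq(Q+\Gamma)/\xi\in\mathcal S$, so $(ww^H,\Sigma)$ is a design.

The last matrix in (P) equals
$$D\begin{bmatrix}1-\alpha&\sqrt\alpha\,w^HG\\ \sqrt\alpha\,G^Hw&I+G^H\Sigma G\end{bmatrix}D,\qquad D=\operatorname{diag}(1,\sqrt\xi\,I).\tag{5}$$
The middle factor is positive semidefinite exactly when $\alpha t_G\le1-\alpha$. So $\alpha(1+t)\le1$. The objective is at most
$$\alpha+2\sqrt{\alpha\xi p}-\xi(1+q)=\alpha(1+b)-(1+q)\Big(\sqrt\xi-\frac{\sqrt{\alpha p}}{1+q}\Big)^2.\tag{6}$$
By (2), this is at most $\varphi(\alpha)$, and also at most $2^{R(ww^H,\Sigma)}$.

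**From a design to (P).** Let $\alpha\in(0,1]$ and take a beam design with $\alpha(1+t)\le1$. Put
$$\xi=\frac{\alpha p}{(1+q)^2},\qquad v=\sqrt{\alpha\xi}\,w,\qquad Q=\xi ww^H,\qquad\Gamma=\xi\Sigma.$$
The first block matrix in (P) is the outer product of $(\sqrt\alpha,\sqrt\xi\,w)$ with itself. The trace constraints hold by scaling, and the last constraint holds by (5). By (6), the objective equals $\alpha(1+b)$.

The zero design shows $\varphi(\alpha)\ge\alpha$, which covers the case $\xi=0$. So the value of (P) at fixed $\alpha\in(0,1]$ is $\varphi(\alpha)$. Partial maximization of a linear function over a convex set gives a concave function, which proves (a). The two directions, together with (2), prove (b).

**Balls.** As $\Delta$ ranges over $\|\Delta\|_F\le\varepsilon$, the vector $d=\Delta y$ ranges over $\|d\|\le\varepsilon\|y\|$. So the constraint holds on the whole ball exactly when the quadratic form
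$$f(c,y,d)=(1-\alpha)|c|^2+2\operatorname{Re}\big(\bar c\,v^H(\bar Gy+d)\big)+\xi\|y\|^2+(\bar Gy+d)^H\Gamma(\bar Gy+d)$$
is nonnegative wherever $g=\varepsilon^2\|y\|^2-\|d\|^2$ is nonnegative.

The S-lemma [14] states that, for real quadratic forms $f,g$ with $g$ positive somewhere, this holds if and only if $f-\lambda g\ge0$ everywhere for some $\lambda\ge0$. Apply it to the real and imaginary parts of $(c,y,d)$. The matrix of $f-\lambda g$ is the one in (c). ∎

## 4. A coding lemma

To prove sharpness in Theorem 2 we need codes that beat every design. We bin several correlated variables separately, in the spirit of Marton coding [15]. Each Eve is denied a different subset of them, an idea used for parallel channels in [9]. The proof follows the random-binning method of [16].

Write $\mathcal H$ for differential entropy and $H$ for discrete entropy.

**Lemma 4.** Let $(V_1,\dots,V_d,X)$ be jointly circular Gaussian and independent of the channel noises, with $\operatorname{Cov}(V)\succ0$ and $\operatorname{Cov}(X)\in\mathcal S$. For each $G$, choose a set $T=T(G)\subseteq\{1,\dots,d\}$. Then
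$$C\ge\inf_{G\in\mathcal G}\Big[\mathcal H(V_T\mid V_{T^c},Z_G)-\sum_{j\in T}\mathcal H(V_j\mid Y)\Big].$$

**Proof.** We may assume the right side is positive. Fix $R>0$ below it.

*Step 1: quantization.* Partition $\mathbb C$ into squares of side $\Delta$, and let $\tilde U_j$ be the square containing $V_j$. The uniform law maximizes entropy on a cell, so
$$H(\tilde U_T\mid V_{T^c},Z_G)+2|T|\log\Delta\ge\mathcal H(V_T\mid V_{T^c},Z_G).$$
Let $\hat V_j$ be uniform on the square $\tilde U_j$, and let $\sigma_j^2=\operatorname{Var}(V_j\mid Y)>0$. The Gaussian maximum-entropy bound gives
$$H(\tilde U_j\mid Y)+2\log\Delta=\mathcal H(\hat V_j\mid Y)\le\log\big(\pi e(\sigma_j+\sqrt2\Delta)^2\big).$$
The right side tends to $\mathcal H(V_j\mid Y)$ as $\Delta\to0$.

Each $H(\tilde U_j)$ is finite. Merging all but finitely many squares therefore gives a finite-valued $U_j$ with $H(\tilde U_j\mid U_j)$ as small as we like. Moreover $H(U_j\mid Y)\le H(\tilde U_j\mid Y)$, and
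$$H_G:=H(U_T\mid U_{T^c},Z_G)\ge H(\tilde U_T\mid V_{T^c},Z_G)-\sum_jH(\tilde U_j\mid U_j).$$
These approximations are uniform in $G$. So we can fix the $U_j$, numbers $r_j>H(U_j\mid Y)$, and an arbitrarily small $\eta>0$ such that
$$R+\sum_{j\in T(G)}r_j+2\eta\le H_G\qquad\text{for all }G.\tag{7}$$

*Step 2: binning.* Take $n$ independent copies of all the variables. Let $F_j=f_j(U_j^n)$ and $K=f(U_1^n,\dots,U_d^n)$. Here $f_j$ and $f$ are independent uniformly random functions into sets of sizes $\lceil2^{nr_j}\rceil$ and $m=\lceil2^{nR}\rceil$. Put $F=(F_1,\dots,F_d)$.

Given $(F,Y^n)$, Bob can recover every $U_j^n$, and hence $K$, with vanishing average error. Indeed, choose $r_j'$ strictly between $H(U_j\mid Y)$ and $r_j$. At most $2^{nr_j'}$ sequences have conditional probability at least $2^{-nr_j'}$ given $Y^n$. With probability tending to one, the true sequence is on this list and no other member shares its bin.

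Now fix $G$, and condition on $B=(U_{T^c}^n,Z_G^n)$ and on the functions $f_j$. Call a value $u$ of $U_T^n$ *light* if $\Pr(u\mid B)\le2^{-n(H_G-\eta)}$. For each value $(k,\phi)$ of $(K,F_T)$, consider
$$\sum_{u\text{ light, in bin }\phi}\Pr(u\mid B)\Big(\mathbf 1\{f(u,U_{T^c}^n)=k\}-\frac1m\Big).$$
Over the choice of $f$, these sums have mean zero, and their variances total at most $2^{-n(H_G-\eta)}$. By Cauchy–Schwarz and (7), their expected absolute values total $O(2^{-n\eta/2})$.

To bound the remaining values of $u$, let $\iota=-\log\Pr(U_T\mid U_{T^c},Z_G)$. This variable is nonnegative and has mean $H_G$. Its second moment is at most a constant $\kappa$ depending only on the alphabet sizes. Chernoff's bound, with $e^{-s}\le1-s+s^2/2$ for $s\ge0$, gives
$$\Pr(U_T^n\text{ is not light})\le e^{-n\eta^2/(2\kappa)}.$$
Non-light values contribute at most twice this probability to the $L^1$ distance below. Since $F_{T^c}$ is a function of $B$, we obtain
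$$\mathbb E\,\big\|P_{KFZ_G^n}-\mathrm{Unif}\times P_{FZ_G^n}\big\|_1=O(e^{-cn})\tag{8}$$
for some $c>0$, uniformly in $G$.

*Step 3: fixing the bins.* Take an $n^{-3}$-net $\mathcal G_n\subseteq\mathcal G$ of size polynomial in $n$. Call $X^n$ *bad* if $\frac1n\sum_iX_i^H\Phi_lX_i>(1+\eta)\rho_l$ for some $l$. By Chernoff's bound this has exponentially small probability. (If $\rho_l=0$, the corresponding form vanishes almost surely.)

For fixed binning functions and a fixed value $F=\phi$, let $\epsilon$ be Bob's conditional error probability, and put
$$\delta=\Pr(X^n\text{ bad}\mid\phi)+\sum_{G\in\mathcal G_n}\big\|P_{KZ_G^n\mid\phi}-\mathrm{Unif}\times P_{Z_G^n\mid\phi}\big\|_1.$$
By Step 2, the average of $\epsilon+n^3\delta$ over the functions and $\phi$ tends to zero. Fix choices along which $\epsilon+n^3\delta\to0$.

To send message $k$, Alice draws $X^n$ from its law given $K=k$ and $F=\phi$. She sends zero instead if this law is undefined or the draw is bad.

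Given $F=\phi$, the law of $K$ is within $\delta$ of uniform, and the channel from $X^n$ to the outputs is unchanged. So the code's law of $(J,Y^n,Z_G^n)$ is within $O(\delta)$ of the conditional law of $(K,Y^n,Z_G^n)$. Hence Bob's error tends to zero, and $\|P_{JZ_G^n}-P_J\times P_{Z_G^n}\|_1=O(\delta)$ for all $G\in\mathcal G_n$.

Every transmitted word has energy $O(n)$. For each such word, the output laws at $G$ and at the nearest net point have relative entropy $O(n^{-5})$. Pinsker's inequality gives
$$\sup_{G\in\mathcal G}\|P_{JZ_G^n}-P_J\times P_{Z_G^n}\|_1=O(n^{-2}).$$
We can therefore couple $J$ to a uniform $J'$, independent of $Z_G^n$, with $\Pr(J\ne J')=O(n^{-2})$. Fano's inequality gives $I(J;Z_G^n)\le H(J'\mid J)\to0$, uniformly in $G$.

Finally, append $\lceil\eta n\rceil$ zero symbols so that the input constraints hold exactly. The rate tends to $R/(1+\eta)$, and $\eta$ was arbitrarily small. ∎

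## 5. Proof of Theorem 2

### 5.1 The inequalities

Given a beam design, let $X=wV_1+X'$, where $V_1\sim\mathcal{CN}(0,1)$ and $X'\sim\mathcal{CN}(0,\Sigma)$ are independent. Then $\operatorname{Var}(V_1\mid Y)=1/(1+b)$ and $\operatorname{Var}(V_1\mid Z_G)=1/(1+t_G)$. Lemma 4 with $d=1$ and $T=\{1\}$ gives $C\ge R^\star$.

For the upper bound, take any code and let $S=\frac1n\sum_i\mathbb EX_iX_i^H\in\mathcal S$. By (1),
$$w=u_S,\qquad\Sigma=S-ww^H$$
is a null-space design, with $p=h^HSh$ and $Sh=\sqrt p\,w$. Choose $G$ with $t_G=t$ for this design. By (3),
$$\min_c\big[(h-Gc)^HS(h-Gc)+\|c\|^2\big]=p-h^HSG(I+G^HSG)^{-1}G^HSh=\frac p{1+t}\le2^{R_0}.$$
For the minimizing $c$, it follows that
$$\frac1n\sum_i\mathbb E|Y_i-c^HZ_{G,i}|^2\le1+2^{R_0}.$$

As in [7], give this Eve's observation to Bob. The Gaussian maximum-entropy bound and Jensen's inequality yield
$$
\begin{aligned}
I(J;Y^n)-I(J;Z_G^n)&\le I(X^n;Y^n\mid Z_G^n)\\
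&\le\sum_i\mathcal H(Y_i-c^HZ_{G,i})-n\log(\pi e)\\
&\le n\log(1+2^{R_0}).
\end{aligned}
$$
Fano's inequality and the secrecy condition complete the proof of (a).

### 5.2 Sharpness

Fix integers $1\le a\le N/2$ and put $x=N/a-1$. Every rational $x\ge1$ arises in this way. Fix also $y\in[x,x+1]$. We construct channels with $(2^{R^\star},2^C)\to(x,y)$.

Let $\mathbf e=(1,\dots,1)^T/\sqrt N$ and $\Pi=I-\mathbf e\mathbf e^H$. For a parameter $\tau\to\infty$, take
$$Y=\mathbf e^HX+\nu,\qquad Z_0=y^{-1/2}\mathbf e^HX+\nu_0,\qquad Z_A=\tau X_A+\nu_A.$$
There is one Eve $Z_A$ for each $a$-element set $A$ of coordinates. The power constraint is
$$\mathbb E\big[\tau^{-2}|\mathbf e^HX|^2+\|\Pi X\|^2\big]\le P:=N-1+\tau^{-1}.$$
The invertible substitution $X=(\tau\mathbf e\mathbf e^H+\Pi)\tilde X$ turns this into the sum-power constraint $\mathbb E\|\tilde X\|^2\le P$, and changes none of the rates.

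**Upper bound on $R^\star$.** Put $g_A=(\sqrt N/a)\mathbf 1_A$. Then $\mathbf e^Hg_A=1$ and $\|g_A\|^2=1+x$. By permutation symmetry, the average of $g_Ag_A^H$ over $A$ is
$$\mathbf e\mathbf e^H+\frac x{N-1}\Pi.$$
For any beam design, (4) gives
$$|g_A^Hw|^2\le t\big((1+x)\tau^{-2}+g_A^H\Sigma g_A\big).$$
Average over $A$ and use $\operatorname{Tr}(\Pi\Sigma)\le P$ to get
$$p\le t(q+x_\tau),\qquad x_\tau:=\frac{1+x}{\tau^2}+\frac{xP}{N-1}\ge1.$$
Hence $b\le tx_\tau$. By (2), $2^{R^\star}\le x_\tau\to x$.

**Lower bound on $R^\star$.** The design $w=\sqrt\tau\,\mathbf e$, $\Sigma=\Pi$ is feasible. It has $b=\tau$ and
$$t_A=\frac{\tau a/N}{\tau^{-2}+1-a/N}\le\frac\tau x,\qquad t_0=\frac\tau y\le\frac\tau x.$$
So $2^{R^\star}\ge(1+\tau)/(1+\tau/x)\to x$.

**Lower bound on $C$.** Apply Lemma 4 with $d=N$ and $V=X\sim\mathcal{CN}(0,S)$, where $S=\tau\mathbf e\mathbf e^H+\Pi$. We have
$$\operatorname{Cov}(X\mid Y)=\frac\tau{1+\tau}\mathbf e\mathbf e^H+\Pi\preceq I,$$
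so $\mathcal H(X_j\mid Y)\le\log(\pi e)$ for every $j$. Each bracket in Lemma 4 is therefore at least $\log\det\operatorname{Cov}(X_T\mid X_{T^c},Z_G)$.

For Eve $A$, take $T=A^c$. Given $X_A$, her observation is independent of $X_T$, so the conditional covariance is $((S^{-1})_{TT})^{-1}$. Since $S^{-1}=I-(1-\tau^{-1})\mathbf e\mathbf e^H$, its determinant is
$$\Big(1-(1-\tau^{-1})\frac{N-a}N\Big)^{-1}\longrightarrow\frac Na=x+1\ge y.$$
For Eve 0, let $T$ contain all coordinates. The determinant is $\tau/(1+\tau/y)\to y$. Thus $\liminf2^C\ge y$.

**Upper bound on $C$.** Bob and Eve 0 depend on the input only through the scalar $\mathbf e^HX$, whose power is at most $P'=\tau^2P$. A scalar Gaussian wiretap channel with noise variances $1$ and $y\ge1$ has secrecy capacity $\log\frac{1+P'}{1+P'/y}$ [17]. Hence $2^C\le y$.

Together with (a), this identifies the closure in (b).

For the last assertion of (b), take $N=2$ and $a=1$, and omit Eve 0. The same estimates give
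$$2^{R^\star}\le1+\frac1\tau+\frac2{\tau^2},\qquad2^C\ge\frac{2\tau}{\tau+1}.$$
With (a), these give $R^\star\to0$ and $C\to1$. ∎

## 6. Proof of Theorem 3

### 6.1 The bound

The reduction in Section 2 leaves $\Sigma$ unchanged, so consider an optimal beam design. We may assume $q>0$. The idea is to rotate the beam towards the part of the noise that Bob receives, keeping the total covariance $S=ww^H+\Sigma$ fixed.

Put $z=u_\Sigma$ and $w_\theta=w\cos\theta+z\sin\theta$. By (1),
$$w_\theta w_\theta^H\preceq ww^H+zz^H\preceq S.$$
So $(w_\theta,\,S-w_\theta w_\theta^H)$ is a beam design for small $\theta\ge0$. Denote its parameters by $b_\theta$ and $t_\theta$. For Bob,
$$\frac1{1+b_\theta}=1-\frac{(\sqrt p\cos\theta+\sqrt q\sin\theta)^2}{1+p+q}=\frac1{1+b}\Big(1-2\theta\frac{\sqrt{pq}}{1+q}+O(\theta^2)\Big).\tag{9}$$

For an Eve $G$, define the $2\times2$ matrix
$$A=[w\ z]^HG(I+G^HSG)^{-1}G^H[w\ z].$$
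Since $ww^H+zz^H\preceq S$, we have $0\preceq A\preceq I$. The $(1,1)$ entry of $A^2\preceq A$ gives $|A_{12}|^2\le A_{11}(1-A_{11})$.

Put $\psi_G=\arctan\sqrt{t_G}$ and $\psi=\arctan\sqrt t$. By (3), $A_{11}=\sin^2\psi_G$. For $0\le\theta\le\pi/2-\psi$ it follows that
$$A_{11}\cos^2\theta+2\operatorname{Re}A_{12}\sin\theta\cos\theta+A_{22}\sin^2\theta\le\sin^2(\psi_G+\theta)+\theta^2\le\sin^2(\psi+\theta)+\theta^2.$$
This holds for every $G$. Applying (3) to the rotated design gives
$$\frac1{1+t_\theta}\ge\cos^2(\psi+\theta)-\theta^2=\frac1{1+t}\big(1-2\theta\sqrt t+O(\theta^2)\big).\tag{10}$$

By (9) and (10), optimality forces $\sqrt{pq}/(1+q)\le\sqrt t$, which is equivalent to $(b-t)q\le t$. By (2), $b-t=(2^{R^\star}-1)(1+t)$. Therefore
$$q\le\frac t{1+t}\cdot\frac1{2^{R^\star}-1}<\frac1{2^{R^\star}-1}.$$

### 6.2 Sharpness

Put $\sigma=\sqrt{\gamma-1}$ and $\sigma'=\sigma+2/\sigma$, so that $\sigma\sigma'=\gamma+1$. For $\tau\to\infty$, take
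$$Y=X_1+\nu,\qquad Z_+=\tau(X_1/\sigma+X_2)+\nu_+,\qquad Z_-=\tau(X_1/\sigma'-X_2)+\nu_-,$$
with the constraint $\mathbb E[\tau^{-2}|X_1|^2+|X_2|^2]\le1-\tau^{-2}$. Rescaling $X_1$ makes this a sum-power constraint.

**Two upper bounds.** For any beam design, put $r=\Sigma_{22}+\tau^{-2}$ and $s=\operatorname{Re}\Sigma_{12}$. Then $|w_2|^2+r\le1$ and $|s|\le\sqrt{qr}$. By (4),
$$|w_1+\sigma w_2|^2\le t(q+2\sigma s+\sigma^2r),\qquad|w_1-\sigma'w_2|^2\le t(q-2\sigma's+\sigma'^2r).$$
The first inequality and Cauchy–Schwarz give
$$\sqrt p\le\sigma|w_2|+\sqrt t\,(\sqrt q+\sigma\sqrt r)\le\sigma\sqrt{1+t}+\sqrt{tq}.$$
Averaging the two inequalities with weights proportional to $\sigma'$ and $\sigma$ cancels the cross terms and gives
$$p\le t(q+\gamma+1).$$
Let $\alpha=1/(1+t)$, so that $2^R=\alpha+\alpha p/(1+q)$. The two bounds on $p$ become
$$2^R\le\alpha+\frac{\big(\sigma+\sqrt{q(1-\alpha)}\big)^2}{1+q}=\gamma-\frac{\big(\sigma\sqrt q-\sqrt{1-\alpha}\big)^2}{1+q},\tag{11}$$
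$$2^R\le1+\frac{(1-\alpha)\gamma}{1+q}.\tag{12}$$

**The optimal rate.** Inequality (11) gives $2^{R^\star}\le\gamma$. Conversely, take $w=(\sqrt\tau,0)^T$ and $\Sigma=\kappa_\tau zz^T$, where $z=(1/\sigma,1)^T$ and $\kappa_\tau$ makes the power constraint tight. Then $\kappa_\tau\to1$ and
$$\frac b\tau\to\frac{\sigma^2}\gamma,\qquad\frac{t_\pm}\tau\to\frac1{(\sigma+1/\sigma)^2}=\frac{\sigma^2}{\gamma^2}.$$
Hence $2^{R^\star}\to\gamma$.

**The optimal noise.** Along any sequence of optimal beam designs, $q$ is bounded by part (a). By (11), every limit point $(\alpha,q)$ satisfies $\sigma^2q=1-\alpha$. Substituting this into the limit of (12) gives $\gamma-\alpha\le(1-\alpha)\gamma$, so $\alpha=0$. Therefore $q\to1/\sigma^2=1/(\gamma-1)$.

**Null-space designs.** Setting $q=0$ in (11) and (12) gives
$$2^{R_0}\le\max_\alpha\min\{\gamma-1+\alpha,\ 1+(1-\alpha)\gamma\}=\gamma-\frac{\gamma-1}{\gamma+1}.\qquad∎$$
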